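\documentclass[11pt]{amsart}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Schu}{Schu}
\newcommand{\FT}{\mathrm{FT}}
\newcommand{\HT}{\mathrm{HT}}
\newcommand{\pbig}{\mathrm{pbig}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\xb}{\mathbf{x}}
\newcommand{\cb}{\mathbf{c}}
\newcommand{\HC}{\mathcal{H}}
\newcommand{\IC}{\mathcal{I}}
\newcommand{\KC}{\mathcal{K}}

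\begin{document}

\title{Eigenmaps and $2$-cells in type $C_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elias and Jensen proved that, in type $C_2$ and characteristic $2$, the full twist Rouquier complex has an eigenmap for every $p$-cell. Their proof rests on a sixty-page computation of the minimal complex of the full twist. We give a short proof which does not use that complex. Three of the eigenmaps are products of rank one maps. The fourth is forced to exist by an exact sequence, which also shows that it is unique up to scalar and homotopy.
\end{abstract}

\maketitle
\tableofcontents

\section{Eigenmaps for $p$-cells}\label{sec:intro}

In \cite{EJ}, Elias and Jensen conjectured that each $p$-cell of a Weyl group is detected by a chain map from a shift of the monoidal identity to the full twist. Their main theorem confirms this in the smallest case where $p$-cells differ from Kazhdan--Lusztig cells, namely type $C_2$ with $p=2$. Our purpose is to show that this theorem follows from a few exact sequences, with no need to find the differentials of the half twist or the full twist.

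This chapter states the results and explains where the ideas come from. The reader should be acquainted with the Hecke category and Rouquier complexes at the level of \cite{EMTW}. No calculation with two-color diagrams will be made.

\subsection{Action of the half twist complex}

Let $W=\langle s,t\rangle$ have type $C_2$, with longest element $w_0$. Let $\HC$ be its diagrammatic Hecke category over a field $\Bbbk$ of characteristic $2$, for the realization of \cite{EJ} (see \S\ref{subsec:setup}). Up to grading shift, the indecomposable objects are $C_w$ for $w\in W$. There are four two-sided $2$-cells \cite{Jensen}, ordered by $\la_0<\la_{\pbig}<\la_s<\la_1$. Following \cite{EJ}, we attach two integers to each.
\[
\begin{array}{c|cccc}
\la & \la_0=\{w_0\} & \la_{\pbig}=\{t,st,ts,sts,tst\} & \la_s=\{s\} & \la_1=\{1\}\\ \hline
\xb(\la) & -4 & 0 & 0 & 4\\
\cb(\la) & 0 & 1 & 2 & 4
\end{array}
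\]
Let $\Schu$ be the involution of $W$ which exchanges $t$ and $tst$ and fixes everything else. It preserves the left cells.

\begin{notation}
We write $(j)$ for the grading shift. As in \cite{EJ}, the shift $[k]$ moves an object from homological degree $0$ to homological degree $+k$. Let $\KC=K^b(\HC)$. It contains the half twist $\HT$ and the full twist $\FT=\HT\ot\HT$. Let $\IC_{<\la}$ be the monoidal ideal of the cells strictly below $\la$, and let $\KC_\la=K^b(\HC/\IC_{<\la})$. The quotient functor $\KC\to\KC_\la$ is monoidal and triangulated.
\end{notation}

\begin{thm}\label{thm:half}
For $w\in\la$, the minimal complex of $\HT\ot C_w$ ends with the term $C_{\Schu(w)}(\xb(\la))$ in homological degree $\cb(\la)$. All earlier terms lie in $\IC_{<\la}$.
\end{thm}

This is the case $(C_2,p=2)$ of \cite[Theorem 1.19]{EJ}. The conjecture on eigenmaps presupposes it, so we prove it too.

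\subsection{Diagonalizing the full twist}

\begin{defn}
A \emph{$\la$-eigenmap} is a chain map $\theta\colon\one(2\xb(\la))[2\cb(\la)]\to\FT$ such that $\theta\ot C_w$ is an isomorphism in $\KC_\la$ for every $w\in\la$.
\end{defn}

\begin{thm}\label{thm:main}
In type $C_2$ and characteristic $2$, there is a $\la$-eigenmap for every two-sided $2$-cell $\la$.
\end{thm}

This is \cite[Theorem 1.26]{EJ}, and we know of no other earlier proof. Elias and Jensen determine the minimal complex of $\FT$ with all its differentials, which by \cite[Remark 1.27]{EJ} takes sixty pages. They read off four chain maps, and verify the eigenmap property using Frobenius algebra objects. Their work also gives explicit formulas over $\mathbb Z$, which are not part of the theorem and which we do not recover.

Our argument runs as follows. If a cell has one element $w$, then each elementary Rouquier complex acts on $C_w$ by a shift, modulo lower cells. An eigenmap can therefore be assembled one crossing at a time. This covers $\la_0$, $\la_1$, and also the cell $\la_s$, which has no counterpart in characteristic zero. For $\la_{\pbig}$, the dots $\one\to B_s(1)$ and $\one\to B_t(1)$ induce maps
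\[
\Hom(\one[2],\FT\ot B_s(1))\xleftarrow{\ \rho_s\ }\Hom(\one[2],\FT)\xrightarrow{\ \rho_t\ }\Hom(\one[2],\FT\ot B_t(1)).
\]
We show that the outer spaces are lines, that $\rho_s$ is surjective, and that $\rho_t$ is injective. So the middle space is a line, and its generator turns out to be the eigenmap.

Several ingredients are borrowed. The rank one eigenmaps are due to Elias and Hogancamp \cite{EHDiag}. The strategy of obtaining an eigenmap by lifting a class along a unit map comes from their treatment of type $A$ \cite{EHDiag2}; see \cite{Cat} for a recent construction of this kind in type $B$. Those papers work in characteristic zero and use parity to remove the obstruction to lifting. We use the standard dot-sliding homotopies (see e.g.\ \cite{GH}, where composites of crossing changes also appear), together with a depth argument familiar from commutative algebra. The idea of spreading the eigenmap property through a cell by tensoring and by centrality is proposed in a remark in \cite[\S3.7]{EJ}. The use of indecomposability to show that a differential is nonzero is taken from \cite[\S3.9]{EJ}.

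\subsection{Outline}

In \S\ref{sec:background} we list the standard facts that we use, none of which depends on \cite{EJ}. We prove Theorem \ref{thm:half} in \S\ref{subsec:half}. Theorem \ref{thm:main} is the union of Propositions \ref{prop:small} and \ref{prop:big}.

\section{Type $C_2$ background}\label{sec:background}

\subsection{Setup and notation}\label{subsec:setup}

Fix $\kappa\in\Bbbk$. The realization $V$ has basis $\alpha_s,\alpha_t,\varpi$. On this basis the coroot $\pa_s$ takes the values $2,-2,1$, and the coroot $\pa_t$ takes the values $-1,2,\kappa$. Since $2=0$ in $\Bbbk$, the coroots are linearly independent. A simple reflection $r$ acts by $r(f)=f-\pa_r(f)\alpha_r$. Let $R$ be the symmetric algebra of $V$, with $V$ in degree $2$.

\begin{notation}
The letters $r,u$ always denote the two simple reflections, in either order. We often omit the symbol $\ot$. By $\Hom$ we mean degree zero morphisms in $\HC$ or $\KC$, and $\Hom^\bullet(X,Y)=\bigoplus_j\Hom(X,Y(j))$. A displayed complex starts in homological degree zero, unless an underline marks that degree.
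\end{notation}

\subsection{The Hecke category}

The following facts can be found in \cite{EW} or \cite[Chapters 10 and 11]{EMTW}. The category $\HC$ is monoidally generated by $B_s$ and $B_t$. It is Krull--Schmidt with finite-dimensional morphism spaces, and it categorifies the Hecke algebra. The dots $\eta_r\colon\one\to B_r(1)$ and $\epsilon_r\colon B_r\to\one(1)$ satisfy
\begin{equation}\label{eq:dots}
\epsilon_r\eta_r=\alpha_r,\qquad f\ot\id_{B_r}-\id_{B_r}\ot\, r(f)=\pa_r(f)\,\eta_r\epsilon_r\quad\text{for }f\in V.
\end{equation}
The maps $\epsilon_r\ot B_r$ and $B_r\ot\epsilon_r$ are split surjective, by the counit axiom.

The classes $[C_w]$ form the $2$-canonical basis. By \cite[\S5]{JW}, $[C_w]$ is the Kazhdan--Lusztig basis element $b_w$, except that $[C_{sts}]=b_{sts}+b_s$. Multiplying in the Hecke algebra, we find $C_r=B_r$, $C_{ru}=B_rB_u$, $C_{sts}=B_sB_tB_s$, and
\begin{gather*}
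B_tB_sB_t\cong C_{tst}\oplus B_t,\qquad B_sC_{tst}\cong C_{w_0}\oplus C_{st},\qquad B_tC_{sts}\cong C_{w_0}\oplus C_{ts}^{\oplus2},\\
B_rC_w\cong C_w(-1)\oplus C_w(1)\quad\text{if }rw<w.
\end{gather*}
We use these decompositions and their left-right mirror images freely.

By the Soergel Hom formula, $\End(\one)=\End(B_r)=\Bbbk$, and $\Hom^\bullet(\one,C_w)$ is a free $R$-module. Its graded rank is $v^{\ell(w)}$ for $w\ne sts$, and $v+v^3$ for $w=sts$. Thus for $w\neq1$ and $j\le1$,
\begin{equation}\label{eq:degrees}
\dim\Hom(\one,C_w(j))=\begin{cases}1&\text{if $j=1$ and $w\in\{s,t,sts\}$,}\\0&\text{otherwise.}\end{cases}
\end{equation}

\subsection{Rouquier complexes}

The complexes
\[
F_r=\big(B_r\xrightarrow{\epsilon_r}\one(1)\big),\qquad F_r^{-1}=\big(\one(-1)\xrightarrow{\eta_r}\underline{B_r}\big)
\]
fit into distinguished triangles
\begin{gather}
\one(1)[1]\to F_r\to B_r,\label{eq:tri1}\\
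\one\xrightarrow{\eta_r} B_r(1)\to F_r^{-1}(1).\label{eq:tri2}
\end{gather}
They are mutually inverse in $\KC$, and $F_s,F_t$ satisfy the braid relation. So each $x\in W$ has a complex $F_x$, the product along any reduced expression. The half twist $\HT=F_{w_0}\simeq F_uF_rF_uF_r$ commutes with $F_s$ and $F_t$ up to isomorphism. Moreover,
\begin{equation}\label{eq:rouquier}
\Hom\big(F_x,(F_{z^{-1}})^{-1}(j)[k]\big)=0\qquad\text{for $x\ne z$ and all $j,k$.}
\end{equation}
These facts go back to Rouquier \cite{Rou} and Libedinsky--Williamson \cite{LW}. For the diagrammatic category in any characteristic they are \cite[Lemma 6.6 and Proposition 6.11]{ARV}, where $F_x$ and $(F_{z^{-1}})^{-1}$ are called $\Delta_x$ and $\nabla_z$.

\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}
\item If $rw<w$ then $F_rC_w\simeq C_w(-1)$. If $wr<w$ then $C_wF_r\simeq C_w(-1)$.
\item If $xr>x$ and $\ell(y)<\ell(x)$, then $\Hom(F_xB_r,C_y)=0$.
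\end{enumerate}
\end{lemma}

\begin{proof}
(1) As $C_w$ is a summand of $B_rC_w(1)$, the differential $\epsilon_r\ot C_w$ is split surjective. Its kernel is $C_w(-1)$ by Krull--Schmidt. The second statement is symmetric.

(2) By \eqref{eq:tri1}, $F_xB_r$ is an extension of shifts of $F_x$ and $F_{xr}$. Since $\ell(y)\le2$, \eqref{eq:tri2} shows that $C_y$ is an iterated extension of shifts of $(F_{z^{-1}})^{-1}$ with $z\le y$. Apply \eqref{eq:rouquier}.
\end{proof}

\subsection{Working without differentials}

We use three formal properties of complexes.

\emph{Substitution.} Let $G,X\in\KC$, and suppose that $G X^i\simeq Y_i$ for each chain object $X^i$. Then $GX$ is equivalent to a complex with the same chain objects as $\bigoplus_iY_i[i]$. This is because $X$ is an iterated cone of its chain objects.

\emph{Cancellation.} Let $B$ be a summand of the first term $X^i$ of a complex $X$, and suppose that $\Hom(X,B[i])=0$. Then the projection $X\to B[i]$ is nulhomotopic, so the differential is split injective on $B$. Gaussian elimination now removes $B$ from $X^i$ and a copy of $B$ from $X^{i+1}$. Dually, a summand $B$ of the last term $X^i$ cancels if $\Hom(B[i],X)=0$.

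\emph{Conjugation.} Suppose that an invertible complex $G$ commutes with $X$ and $Y$ up to isomorphism, and that $\Hom(X,Y)$ is spanned by a single map $f$. The autoequivalence $G(-)G^{-1}$ then carries $f$ to a nonzero multiple of itself. Hence $G\Cone(f)\simeq\Cone(f)G$. For example, the first map of \eqref{eq:tri1} spans its morphism space, so
\begin{equation}\label{eq:central}
\HT\, B_r\simeq B_r\,\HT.
\end{equation}

\subsection{Maps from the identity}

For $X\in\KC$ set $H^k(X)=\Hom(\one[k],X)$. This is the $k$-th cohomology of the complex obtained by applying $\Hom(\one,-)$ to each term of $X$. If $G$ is invertible, conjugating by it gives $H^k(GX)\cong H^k(XG)$. The triangle \eqref{eq:tri2} gives an exact sequence
\begin{equation}\label{eq:les}
H^{k-1}(XF_r^{-1}(1))\to H^k(X)\xrightarrow{\ \rho_r\ }H^k(XB_r(1))\to H^k(XF_r^{-1}(1)),
\end{equation}
where $\rho_r(\theta)=\theta\ot\eta_r$. By the interchange law, $\theta\ot\eta_r$ factors through $\theta\ot B_r(1)$. Therefore
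\begin{equation}\label{eq:detect}
\rho_r(\theta)\ne0\quad\Longrightarrow\quad\theta\ot B_r\ne0\text{ in }\KC.
\end{equation}

\section{Type $C_2$ proofs}\label{sec:proofs}

\subsection{Action of the half twist}\label{subsec:half}

\begin{prop}\label{prop:table}
We have $\HT\, C_{w_0}\simeq C_{w_0}(-4)$ and, for suitable differentials,
\begin{subequations}\label{eq:table}
\begin{align}
\HT\, B_s&\simeq\big(C_{w_0}(-1)\to C_{sts}\to B_s\big),\label{eq:s}\\
\HT\, B_t&\simeq\big(C_{w_0}(-1)\to C_{tst}\big),\label{eq:t}\\
\HT\, C_{ru}&\simeq\big(C_{w_0}(-2)\to C_{ru}\big),\label{eq:ru}\\
\HT\, C_{sts}&\simeq\big(C_{w_0}(-3)\oplus C_{w_0}(-1)\to C_{sts}\big),\label{eq:sts}\\
\HT\, C_{tst}&\simeq\big(C_{w_0}(-3)\to B_t\big).\label{eq:tst}
\end{align}
\end{subequations}
\end{prop}

\begin{proof}
Lemma \ref{lem:basic}(1) gives the first claim, and shows that $\HT\, B_r\simeq F_{uru}B_r(-1)$. Tensor $F_uB_r=(C_{ur}\to B_r(1))$ with $F_r$ on the left. Substitution gives
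\begin{equation}\label{eq:twostep}
F_{ru}B_r\simeq\big(B_rB_uB_r\to C_{ur}(1)\oplus B_r\big).
\end{equation}

Let $r=t$. The summand $B_t$ of the first term cancels by Lemma \ref{lem:basic}(2), and this leaves $(C_{tst}\to C_{st}(1))$. Tensoring with $F_s$ and substituting, we get
\[
F_{sts}B_t\simeq\big(C_{w_0}\oplus C_{st}\to C_{tst}(1)\oplus C_{st}\big).
\]
For $r=s$, we tensor \eqref{eq:twostep} with $F_t$ and substitute to get
\[
F_{tst}B_s\simeq\big(C_{w_0}\oplus C_{ts}^{\oplus2}\to C_{sts}(1)\oplus C_{ts}^{\oplus2}\to B_s(1)\big).
\]
The summands $C_{st}$ and $C_{ts}^{\oplus2}$ cancel by Lemma \ref{lem:basic}(2). This proves \eqref{eq:s} and \eqref{eq:t}.

Tensor \eqref{eq:t} with $B_s$ on the right, or on the left using \eqref{eq:central}. This yields
\[
\HT\, C_{ru}\simeq\big(C_{w_0}(-2)\oplus C_{w_0}\to C_{w_0}\oplus C_{ru}\big).
\]
The summand $C_{w_0}$ of the last term cancels, because
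\[
\Hom(C_{w_0}[1],\HT\, C_{ru})\cong\Hom(C_{w_0}(4)[1],C_{ru})=0.
\]
This proves \eqref{eq:ru}. Tensoring it with $B_r$ on the right gives
\[
\HT\, B_rB_uB_r\simeq\big(C_{w_0}(-3)\oplus C_{w_0}(-1)\to B_rB_uB_r\big).
\]
For $r=s$ this is \eqref{eq:sts}. For $r=t$ the complex is minimal, as its two terms share no summand. It is therefore the direct sum of the minimal complexes of $\HT\, C_{tst}$ and $\HT\, B_t$. Removing the terms of \eqref{eq:t} leaves \eqref{eq:tst}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:half}]
The complexes in Proposition \ref{prop:table} are minimal, since adjacent terms share no summand, and they have the required form. This settles $w\ne1$. The complex $F_sF_tF_sF_t$ ends with $\one(4)$ in degree $4$, and its other terms lie in $\IC_{<\la_1}$. The term $\one(4)$ cannot cancel, so the same is true of the minimal complex.
\end{proof}

\subsection{Eigenmaps for cells with one element}\label{subsec:small}

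We first recall the two rank one eigenmaps
\[
\varphi_r\colon\one(-2)\to F_r^2,\qquad\psi_r\colon\one(2)[2]\to F_r^2.
\]
The map $\psi_r$ is the inclusion of the last term. To obtain $\varphi_r$, use \eqref{eq:les} with $X=F_r^2(2)$ and $k=0$. The last group is $H^0(F_r(3))$. It vanishes because $\Hom^\bullet(\one,B_r)=R\eta_r$ and $\epsilon_r\eta_r=\alpha_r\neq0$. So $\rho_r$ maps onto $H^0(XB_r(1))\cong\Hom(\one,B_r(1))\ne0$. By \eqref{eq:detect} we can choose $\varphi_r$ with $\varphi_r\ot B_r\ne0$. Since $F_r^2B_r\simeq B_r(-2)$ and $\End(B_r)=\Bbbk$, the map $\varphi_r\ot B_r$ is an isomorphism.

\begin{prop}\label{prop:small}
Each of $\la_0$, $\la_s$ and $\la_1$ has an eigenmap.
\end{prop}

\begin{proof}
Let $\la=\{w\}$ be one of these cells. For each $r$ we choose $\chi_r\in\{\varphi_r,\psi_r\}$.
\begin{itemize}
\item If $rw<w$, let $\chi_r=\varphi_r$. Here $F_rC_w\simeq C_w(-1)$, and $C_w$ is a summand of $B_rC_w(1)$.
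\item If $rw>w$, let $\chi_r=\psi_r$. Here $B_rC_w$ lies in $\IC_{<\la}$. So the complexes $F_rC_w$ and $F_r^2C_w$ reduce to their last terms in $\KC_\la$.
\end{itemize}
In both cases, working in $\KC_\la$, the complex $F_rC_w$ is a shift of $C_w$ and $\chi_r\ot C_w$ is an isomorphism.

Now insert the maps $\chi_s,\chi_t,\chi_s,\chi_t$ successively in the middle of the word. Suppressing shifts, this gives
\[
\theta\colon\ \one\to F_sF_s\to F_{st}F_{ts}\to F_{sts}F_{sts}\to F_{stst}F_{tsts}\simeq\FT.
\]
Each arrow has the form $F_x\ot\chi_r\ot F_{x^{-1}}$. In $\KC_\la$ the complex $F_{x^{-1}}C_w$ is a shift of $C_w$, so each arrow becomes an isomorphism after tensoring with $C_w$ on the right. The source of $\theta$ is $\one(-8)$ for $w=w_0$, it is $\one[4]$ for $w=s$, and it is $\one(8)[8]$ for $w=1$. These are the required shifts.
\end{proof}

\subsection{The full twist and the simple reflections}\label{subsec:full}

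We now establish the claims about $\rho_s$ and $\rho_t$ made in the introduction.

\begin{lemma}\label{lem:lines}
The spaces $H^2(\FT\, B_s(1))$ and $H^2(\FT\, B_t(1))$ are one-dimensional.
\end{lemma}

\begin{proof}
Tensor \eqref{eq:t} and \eqref{eq:s} with $\HT$, and substitute using Proposition \ref{prop:table}:
\begin{align}
\FT\, B_t&\simeq\big(C_{w_0}(-5)\to C_{w_0}(-3)\to B_t\big),\label{eq:FTt}\\
\FT\, B_s&\simeq\big(C_{w_0}(-5)\to C_{w_0}(-3)\oplus C_{w_0}(-1)\to C_{w_0}(-1)\oplus C_{sts}\xrightarrow{(*,\,e)}C_{sts}\xrightarrow{\,q\,}B_s\big).\notag
\end{align}
By \eqref{eq:degrees}, the shifts of $C_{w_0}$ contribute nothing to the spaces in question. This proves the claim for $t$. It also identifies $H^2(\FT\, B_s(1))$ with the kernel of $e$ acting on the line $\Hom(\one,C_{sts}(1))$.

The object $\FT\, B_s$ is indecomposable in $\KC$, because $\FT$ is invertible. If $q$ were zero, then $B_s[4]$ would split off, and the complement would be nonzero because $C_{w_0}(-5)$ cannot cancel. So $q\ne0$. As $qe=0$, the map $e$ is a nonunit of the finite-dimensional local algebra $\End(C_{sts})$. Thus $e$ is nilpotent, and it acts on a line by zero.
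\end{proof}

The next lemma is where the independence of the roots and of the coroots is used.

\begin{lemma}\label{lem:depth}
We have $H^k(\HT\, F_uF_r(j))=0$ for $k\le1$ and all $j$.
\end{lemma}

\begin{proof}
Apply $\Hom^\bullet(\one,-)$ to each term of $(F_uF_r)^3\simeq\HT\, F_uF_r$. The result is a complex $M$ of free $R$-modules in degrees $\ge0$, on which the left and right actions of $R$ agree. We must show that its cohomology groups $h^0(M)$ and $h^1(M)$ vanish.

Let $f\in V$. By \eqref{eq:dots}, the map $\pa_r(f)\eta_r$ is a homotopy on $F_r$ between left multiplication by $f$ and right multiplication by $r(f)$. Sliding $f$ across all six factors turns it into $(ru)^3(f)=ur(f)$. Hence the cohomology of $M$ is killed by
\[
f-ur(f)=\pa_u(f)\,\alpha_u+\pa_r(f)\,u(\alpha_r).
\]
The coroots are independent, so the cohomology is killed by both $\alpha_s$ and $\alpha_t$.

Now $h^0(M)$ is a submodule of a free $R$-module and is killed by $\alpha_s$, so it is zero. The exact sequence $0\to M\xrightarrow{\alpha_s}M\to M/\alpha_sM\to0$ then gives an isomorphism of $R$-modules $h^0(M/\alpha_sM)\cong h^1(M)$. The left side is a submodule of a free $R/(\alpha_s)$-module, so $\alpha_t$ acts injectively on it. The right side is killed by $\alpha_t$. Thus both are zero.
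\end{proof}

\begin{lemma}\label{lem:rho}
The map $\rho_r\colon H^2(\FT)\to H^2(\FT\, B_r(1))$ is injective for $r=t$ and surjective for $r=s$.
\end{lemma}

\begin{proof}
We have $\FT\, F_r^{-1}\simeq\HT\, F_uF_rF_u$. By \eqref{eq:les}, it is enough to prove that
\[
H^k(\HT\, F_uF_rF_u(1))=0\qquad\text{for }(r,u,k)=(t,s,1)\text{ and }(s,t,2).
\]
Applying \eqref{eq:tri1} to the last factor gives an exact sequence
\[
H^{k-1}(\HT\, F_uF_r(2))\to H^k(\HT\, F_uF_rF_u(1))\to H^k(\HT\, F_uF_rB_u(1)).
\]
The first group vanishes by Lemma \ref{lem:depth}. In the third, we commute $F_u$ past $\HT$, conjugate it to the right end, and absorb it into $B_u$:
\[
H^k(\HT\, F_uF_rB_u(1))\cong H^k(\HT\, F_rB_uF_u(1))\cong H^k(\HT\, F_rB_u).
\]
Applying \eqref{eq:tri1} to $F_r$ gives a second exact sequence
\[
H^{k-1}(\HT\, B_u(1))\to H^k(\HT\, F_rB_u)\to H^k(\HT\, C_{ru}).
\]
The group on the right vanishes by \eqref{eq:ru} and \eqref{eq:degrees}. By \eqref{eq:s} and \eqref{eq:t}, the term of $\HT\, B_u(1)$ in degree $k-1$ is $C_{w_0}$ when $(u,k)=(s,1)$, and $C_{tst}(1)$ when $(u,k)=(t,2)$. So the group on the left also vanishes by \eqref{eq:degrees}.
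\end{proof}

\subsection{The eigenmap for the big cell}\label{subsec:big}

\begin{prop}\label{prop:big}
The space $\Hom(\one[2],\FT)$ is one-dimensional, and each nonzero element is a $\la_{\pbig}$-eigenmap.
\end{prop}

\begin{proof}
Write $\la=\la_{\pbig}$. By Lemmas \ref{lem:lines} and \ref{lem:rho}, the space $H^2(\FT)$ surjects onto a line and injects into a line, so it is a line. Let $\theta$ be a nonzero element and let $Z=\Cone(\theta)$. We must show that $ZC_w\simeq0$ in $\KC_\la$ for all $w\in\la$.

Since $\rho_t$ is injective, \eqref{eq:detect} gives $\theta\ot B_t\ne0$. In terms of \eqref{eq:FTt}, this map sends $B_t[2]$ to the last term by a nonzero scalar. The other terms vanish in $\KC_\la$, so $ZB_t\simeq0$ there.

The complex $F_s$ commutes with $\one[2]$ and $\FT$, and $\theta$ spans its morphism space. Conjugation therefore gives $ZF_s\simeq F_sZ$. In $\KC_\la$ we deduce that $ZF_sB_t\simeq F_sZB_t\simeq0$, and then \eqref{eq:tri1} gives $ZB_sB_t\simeq0$. Finally, each $C_w$ with $w\in\la$ is a summand of a Bott--Samelson object beginning with $B_t$ or with $B_sB_t$. Hence $ZC_w\simeq0$ in $\KC_\la$.
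\end{proof}

Together with Proposition \ref{prop:small}, this proves Theorem \ref{thm:main}.

\begin{rmk}
The proof of Proposition \ref{prop:small} applies to a one-element two-sided $p$-cell $\{w\}$ in any Weyl group. Indeed, every summand $C_y(j)$ of $B_rC_w$ has $ry<y$, so if $rw>w$ then $B_rC_w$ lies in lower cells. Suppose that a reduced expression for $w_0$ has $m$ letters which are descents of $w$, and $n$ other letters. Then $\HT\, C_w\simeq C_w(n-m)[n]$ modulo lower cells, and we obtain a map $\one(2n-2m)[2n]\to\FT$ which is an isomorphism on $C_w$ modulo lower cells. For the $2$-cell $\{sts\}$ in type $C_3$, in the notation of \cite[\S4.1]{EJ}, we have $m=6$ and $n=3$. This agrees with the values $\xb=-3$ and $\cb=3$ proposed there. The argument does not locate the terms in lower cells, so it does not prove the analogue of Theorem \ref{thm:half}.
\end{rmk}

\end{document}
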